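# A Bott theorem for the Procesi bundle, and Butler positivity for several corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler's conjecture and the Bergeron–Garsia intersection formula, both proved in 2026, concern partitions obtained from a given one by removing a single corner. We prove their extensions to the removal of any number of corners, as conjectured by Kim and Oh. All Macdonald piece polynomials are Schur positive up to an explicit sign, and the extended Science Fiction formula for intersections of Garsia–Haiman modules holds. Both results follow from a Bott-type theorem for the Procesi bundle on Grassmannians, which we deduce from a resolution of that bundle by Schur functors of the universal ideal.

## 1. Introduction

Attach to the cell $(i,j)$, in row $i$ and column $j$, the monomial $x^{j-1}y^{i-1}$ of weight $q^{j-1}t^{i-1}$. Let $M_\rho$ be the Garsia–Haiman module of a partition $\rho$. By Haiman's theorem [H1], its bigraded Frobenius characteristic is the modified Macdonald polynomial $\widetilde H_\rho$.

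For a partition $\kappa$, let $b(\kappa)$, $r(\kappa)$ and $u(\kappa)$ count its cells with $i>j$, $i=j$ and $i\le j$, respectively. Writing $a_+=\max(a,0)$, we have
$$b(\kappa)+b(\kappa')+r(\kappa)=|\kappa|,\qquad u(\kappa)=|\kappa|-b(\kappa)=\sum_a(\kappa_a-a+1)_+ .$$

Fix a partition $\mu$ and $m$ of its corners, with weights $z_1^{-1},\dots,z_m^{-1}$. Fix $0<k<m$, and put $e=m-k$ and $n=|\mu|-k$. For a $k$-subset $S\subset[m]$, let $\mu^S$ be $\mu$ with the corners in $S$ removed. For $\lambda\subseteq(e^k)$, Kim and Oh [KO] define the *Macdonald piece polynomial*
$$\mathrm I_{\mu,\lambda,k}=(-1)^{|\lambda|}\sum_{|S|=k}\frac{s_\lambda[z_S]\prod_{j\notin S}z_j}{\prod_{i\in S,\,j\notin S}(z_j-z_i)}\,\widetilde H_{\mu^S}.$$
For $k=1$ and $\lambda=\emptyset$ this is the Macdonald intersection polynomial. If also $m=2$, it is Butler's symmetric function.

### Previous results

* Kim, Lee and Oh [KLO] gave a positive monomial expansion of Butler's function. They proved Schur positivity when the moved cell lies in the first or second row.
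* Guo, Kang and Xiong [GKX] proved Butler's conjecture in full. Khoroshkin and Makedonskyi [KM] gave another proof.
* Guo, Kang, Su and Xiong [GKSX] settled $k=1$ for all $m$. They proved the intersection formula of Bergeron and Garsia [BG] and the $N!/k$ conjecture. This is the strongest previous result I know.

For general $k$, Kim and Oh conjectured signed Schur positivity, noting that even monomial positivity was unknown. They also conjectured an intersection formula [KO, Conjecture 2.3]. We prove both conjectures. The new range is $k\ge2$.

### New results

Put $\lambda^c=(e-\lambda_k,\dots,e-\lambda_1)$.

**Theorem A.** *The function $(-1)^{b(\lambda^c)}\,\mathrm I_{\mu,\lambda,k}$ is the Frobenius characteristic of a finite-dimensional bigraded $\mathfrak S_n$-module. In particular, its Schur coefficients lie in $\mathbb N[q^{\pm1},t^{\pm1}]$.*

This is the conjectured sign, since by [KO, Theorem 1.2] no other sign can work.

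Write $S=\{i_1<\dots<i_k\}$ and $[m]\setminus S=\{j_1<\dots<j_e\}$. Each placement of non-attacking rooks on $\lambda\subseteq(e^k)$ produces a $k$-set: replace $i_a$ by $j_s$ for every rook $(a,s)$. Let $S(\lambda)$ be the family of sets so obtained.

For indeterminates $\zeta_1,\dots,\zeta_m$, put
$$\mathcal H_S(\zeta)=\sum_{\tau\subseteq(e^k)}\frac{s_{(\tau^c)'}[\zeta_j:j\notin S]}{\prod_{j\notin S}\zeta_j}\,\mathrm I_{\mu,\tau,k},\qquad \pi_{ij}F=\frac{\zeta_jF-\zeta_i\,F|_{\zeta_i\leftrightarrow\zeta_j}}{\zeta_j-\zeta_i}.$$
A formal matrix inversion [KO, Lemma 2.1] gives $\mathcal H_S(z)=\widetilde H_{\mu^S}$. Let $\pi_{\lambda,S}$ be the product of the $\pi_{i_aj_s}$ over $(a,s)\in\lambda$, applied in the order of any standard tableau, so that the cell $(1,1)$ acts first.

**Theorem B.** *For all $S$ and $\lambda$,*
$$\operatorname{Frob}\bigcap_{S'\in S(\lambda)}M_{\mu^{S'}}=(\pi_{\lambda,S}\mathcal H_S)\big|_{\zeta=z}.$$
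*For the full rectangle this reads*
$$\operatorname{Frob}\bigcap_{|S|=k}M_{\mu^S}=\sum_{|S|=k}\Big(\prod_{i\in S,\,j\notin S}\frac{z_j}{z_j-z_i}\Big)\widetilde H_{\mu^S}.\tag{1}$$

For example, $k=m-1$ treats partitions obtained by *adding* one cell to a given partition. It gives
$$\operatorname{Frob}(M_{31}\cap M_{22}\cap M_{211})=s_4+(q+t)s_{31}+qt\,s_{211}.$$

Both theorems come from geometry. Let $J\subset J'$ be ideals of finite colength in $R=\mathbb C[x,y]$ with $(x,y)J'\subseteq J$. Let $W=J'/J$ have dimension $m$, and let $G=\operatorname{Gr}(k,W)$, with tautological subbundle $\mathcal U$ and quotient bundle $\mathcal Q$. Every subspace between $J$ and $J'$ is an ideal. So $G$ maps to the Hilbert scheme of $n=\dim(R/J)-k$ points in the plane. Let $P$ be the pullback of the Procesi bundle, and write $\mathbb S_\nu$ for a Schur functor.

**Theorem C.** *For every weakly decreasing $\nu\in\mathbb Z^k$, we have $H^i(G,P\otimes\mathbb S_\nu\mathcal U)=0$ unless*
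$$i=d(\nu):=\sum_{a=1}^k\min\big((\nu_a-a)_+,\,e\big).$$
*Moreover, $\mathbb C[x_1,y_1,\dots,x_n,y_n]\to H^0(G,P)$ is surjective.*

The idea of reading these formulas as localization formulas for the Procesi bundle is due, for $k=1$, to [GKX, GKSX]. Their theorems are not used here. Section 3 is a geometric counterpart of the Garsia–Haiman–Tesler identity [GHT], and its induction by depth is modelled on [H1, H2]. Our proofs do not give a combinatorial statistic like that of [KLO].

## 2. Preliminaries

Let $A_l=R^{\otimes l}=\mathbb C[x_1,y_1,\dots,x_l,y_l]$. An *$l$-module* is a module over $A_l\rtimes\mathfrak S_l$, or a quasi-coherent sheaf with an $\mathcal O$-linear action of that algebra. The irreducible representation $V_\lambda$ of $\mathfrak S_l$ is an $l$-module on which all $x_i,y_i$ act by zero. We write $D^{\le a}$ for the complexes with no cohomology above degree $a$.

### Hilbert schemes

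The Hilbert scheme $H_n$ is smooth of dimension $2n$ and projective over $\operatorname{Sym}^n\mathbb C^2$. For $n\ge1$, the locus of subschemes supported at the origin is irreducible of dimension $n-1$ [Br]. The universal sequence
$$0\to\mathcal I\to\mathcal O\otimes R\to B_n\to0$$
is locally split over $\mathcal O$. Tensor powers and Schur functors of $\mathcal I$ are taken over $\mathcal O$.

Let $X_n$ be the reduced fibre product of $H_n$ and $(\mathbb C^2)^n$ over $\operatorname{Sym}^n\mathbb C^2$. The Procesi bundle $P_n$ is the direct image of $\mathcal O_{X_n}$ on $H_n$. We use the following results of Haiman [H1, H2]; the last also rests on [BKR].

* **(P1)** $P_n$ is a vector bundle of rank $n!$ and a quotient algebra of $B_n^{\otimes n}$. It satisfies $P_n^{\mathfrak S_n}=\mathcal O$ and $P_n^{\mathfrak S_{n-1}}=B_n$. Its fibre at the monomial ideal $I_\rho$ is $A_n/M_\rho^\perp$, with character $\widetilde H_\rho$.
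* **(P2)** $P_n^*\cong P_n\otimes\mathrm{sgn}\otimes\mathcal O(-1)$ as $n$-modules, where $\mathcal O(1)=\det B_n$.
* **(P3)** $X_n$ is flat over $\mathbb C[x_1,\dots,x_n]$.
* **(P4)** $R\Gamma(H_n,P_n\otimes P_n^*)=A_n\rtimes\mathfrak S_n$ as a bimodule, in degree $0$.

### A pairing

For complexes of $l$-modules $M,N$ on two varieties (possibly points), define a complex on the product by
$$M\odot N=(M\otimes^L_{A_l}N)^{\mathfrak S_l}.$$
Explicitly, take invariants in the Koszul complex of the $2l$ operators $x_i\otimes1-1\otimes x_i$ and $y_i\otimes1-1\otimes y_i$ on $M\boxtimes N$. If $M,N$ are vector bundles, this is a complex of vector bundles in degrees $[-2l,0]$. Frobenius reciprocity gives
$$\operatorname{Ind}_{\mathfrak S_j\times\mathfrak S_{l-j}}^{\mathfrak S_l}(M\otimes A_{l-j})\odot N\simeq M\odot N^{\mathfrak S_{l-j}}.\tag{2}$$

### Depth

Suppose a complex $F$ on a smooth variety is locally quasi-isomorphic to a finite complex of vector bundles in degrees $\ge-a$. If $Z$ is closed of codimension $\ge c$, then for every open $U$,
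$$H^i_Z(U,F)=0\quad\text{for } i<c-a.\tag{3}$$
Hence $H^i(U,F)\to H^i(U\setminus Z,F)$ is injective for $i<c-a$ and bijective for $i<c-a-1$.

### Bott's theorem

We use two forms of it [W, Chapter 4].

* **(B1)** If $H^i(G,\mathbb S_\theta\mathcal U)\ne0$, then $i=pe$, where either $p=0$, or $1\le p\le k$ and $\theta_p\ge p+e$.
* **(B2)** Let $\pi$ be the bundle of full flags $\mathcal U=\mathcal U_1\supset\dots\supset\mathcal U_{k+1}=0$, and put $L_a=\mathcal U_a/\mathcal U_{a+1}$. Then $R\pi_*(L_1^{\gamma_1}\cdots L_k^{\gamma_k})$ is zero if the numbers $\gamma_a-a$ are not distinct. Otherwise it is $\mathbb S_\kappa\mathcal U[-\ell]$, where the $\kappa_a-a$ are these numbers in decreasing order and $\ell=\#\{a<s:\gamma_a-a<\gamma_s-s\}$.

## 3. An identity on $H_n\times H_l$

Put $P_n^{j}=P_n^{\mathfrak S_{n-j}}$ for $j\le n$, and $P_n^j=0$ for $j>n$. Since invariants are generated by polarized power sums, $A_n^{\mathfrak S_{n-j}}$ is generated by $A_j$ and $A_n^{\mathfrak S_n}$. So $P_n^j$ is a quotient of $\mathcal O\otimes A_j$.

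For $D\subseteq[l]$, let $\mathcal R_D$ be the quotient of $\mathcal O\otimes A_l$ obtained by putting $P_n^{|D|}$ in the positions $D$ and $R$ in each other position. There are natural surjections $\mathcal R_D\to\mathcal R_{D'}$ for $D\subseteq D'$. With Čech signs they form a complex $K_l$ of $l$-modules on $H_n$:
$$K_l^j=\bigoplus_{|D|=j}\mathcal R_D\otimes\det\mathbb C^D=\operatorname{Ind}\big((P_n^j\otimes\mathrm{sgn})\otimes A_{l-j}\big).$$

On $H_n\times H_l$ define
$$\mathcal N=K_l\odot P_l,\qquad \mathcal N'=\mathcal I^{\otimes l}\odot P_l^*.$$
Both $K_l$ and $\mathcal I^{\otimes l}$ map to $\mathcal O\otimes A_l$. Since $P_l^{\mathfrak S_l}=(P_l^*)^{\mathfrak S_l}=\mathcal O$, we obtain maps $\mathcal N\to\mathcal O$ and $\mathcal N'\to\mathcal O$.

**Theorem 3.1.** *These two maps are quasi-isomorphisms onto the same ideal sheaf.*

*Proof.* We induct on $n+l$. If $nl=0$, both complexes are $\mathcal O$. If $n=l=1$, both are the ideal of the diagonal. Assume now $n,l\ge1$ and $n+l\ge3$.

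*Step 1: amplitudes.* Locally on $H_n$, the ideal $\mathcal I$ has a length-one resolution by finitely generated projective $\mathcal O\otimes R$-modules. So $\mathcal N'$ is locally a complex of vector bundles in degrees $[-l,0]$.

By (2), $\mathcal N$ has a filtration with pieces
$$\big((P_n^j\otimes\mathrm{sgn})\odot P_l^j\big)[-j],\qquad 0\le j\le\min(n,l).\tag{4}$$
So $\mathcal N$ is also locally a finite complex of vector bundles in degrees $\ge-l$.

The complex $\mathcal N$ is symmetric in $n$ and $l$. To see this, for a partial matching $\sigma\subset[n]\times[l]$, let $A_\sigma$ be the quotient of $A_n\otimes A_l$ that identifies the matched points. It is free over $A_n$ and over $A_l$. Form the Čech complex
$$C^j=\bigoplus_{|\sigma|=j}A_\sigma\otimes\det\mathbb C^\sigma .$$
The $\mathfrak S_n$-orbits of matchings are indexed by subsets $D\subseteq[l]$ with $|D|\le n$, and have stabilizers $\mathfrak S_{n-|D|}$. Hence $K_l\simeq P_n\odot C$ and $\mathcal N\simeq P_n\odot C\odot P_l$.

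If $l\le n$, then $K_l^{l-1}\to K_l^l$ is surjective, so $\mathcal N\in D^{\le l-1}$. By symmetry, in all cases
$$\mathcal N\in D^{\le\min(n,l)-1}.\tag{5}$$

*Step 2: separated supports.* Let $Z$ be the locus where both subschemes are supported at one common point. It is irreducible of codimension $n+l$.

At a point outside $Z$, cover the union of the supports by two disjoint analytic open sets, each meeting it. This splits $n=n_1+n_2$ and $l=l_1+l_2$, with $n_a+l_a<n+l$. Locally $H_n$ is $H_{n_1}\times H_{n_2}$, and $X_n$ is a disjoint union of copies of $X_{n_1}\times X_{n_2}$, permuted transitively by $\mathfrak S_n$. The same holds for $l$.

On one such component, matchings that join the two open sets contribute zero. So $C$ restricts to the exterior product of the two smaller complexes. Likewise $\mathcal I^{\otimes l}$ restricts to the exterior product of the two smaller tensor powers. Thus $\mathcal N$, $\mathcal N'$ and their maps to $\mathcal O$ are locally exterior products. By induction, the theorem holds outside $Z$.

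*Step 3: one point of $Z$.* We prove the theorem near $\xi=\big((y,x^n),(x,y^l)\big)$.

The fibre of $P_n$ at $(y,x^n)$ is the coinvariant algebra in the $x_i$. So the fibre of $P_n^j$ is
$$\mathbb C[x_1,\dots,x_j]/(h_{n-j+1},\dots,h_n),$$
where the $h_i$ are complete symmetric polynomials and the $y_i$ act by zero. The fibre of $P_l^j$ is analogous, with $x$ and $y$ exchanged.

Both are complete intersections of symmetric polynomials. By the Künneth formula, their Tor over $A_j$ is $\Lambda^\bullet\mathbb C^{2j}$ with *trivial* $\mathfrak S_j$-action. The pieces (4) with $j\ge2$ therefore vanish near $\xi$.

For $j=1$, the same computation shows that $B_n\odot B_l$ is locally a complex $\mathcal O\to\mathcal O^2\to\mathcal O$. It is exact outside the locus where the two subschemes meet, which has codimension $2$. By (3), it resolves its zeroth cohomology. That cohomology is generated by $1\otimes1$, so it is $\mathcal O/\mathfrak a$ for an ideal $\mathfrak a\subseteq\mathfrak m_\xi$ with two generators. Hence $\mathcal N\simeq\mathfrak a$ near $\xi$. By (3) again, $\mathcal O/\mathfrak a$ has no nonzero sections supported on $Z$, since $n+l\ge3$.

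Next apply (3) to $\mathcal N'$ and $Z$. Restriction to the complement of $Z$ is injective on cohomology in degrees $\le0$. By Step 2, $\mathcal N'$ maps quasi-isomorphically onto an ideal $\mathfrak a'$, which agrees with $\mathfrak a$ outside $Z$. Therefore $\mathfrak a'\subseteq\mathfrak a$.

The ideal $\mathfrak a'$ is generated by the functions $\phi(g)$, for local sections $g$ of $\mathcal I^{\otimes l}$ and $\phi$ of $P_l^*$. Restrict to the surface
$$(\alpha,\beta)\mapsto\big((y,x^n-\alpha),(x,y^l-\beta)\big).$$
There the sections $y^{\otimes l}$ and $(x^n-\alpha)\otimes y^{\otimes(l-1)}$ have images $\pm\beta$ and $-\alpha\,y_2\cdots y_l$ in $P_l$. The monomial $y_2\cdots y_l$ is nonzero in the coinvariant algebra. So near the origin, the restriction of $\mathfrak a'$ contains $\alpha$ and $\beta$.

Thus $\mathfrak a'$ spans at least two dimensions of $\mathfrak m_\xi/\mathfrak m_\xi^2$, and so it surjects onto $\mathfrak a/\mathfrak m_\xi\mathfrak a$. By Nakayama's lemma, $\mathfrak a'=\mathfrak a$ near $\xi$.

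*Step 4: conclusion.* The theorem now holds outside a proper closed subset $Z'$ of $Z$, which has codimension $\ge n+l+1$. Let $U$ be an affine open set. By (3) and Step 1, for $i\le n-1$,
$$H^i(U,\mathcal N)\cong H^i(U\setminus Z',\mathcal N)\cong H^i(U\setminus Z',\mathcal N')\cong H^i(U,\mathcal N').$$
These groups vanish for $i\ne0$, and for $i=0$ they are the same ideal of $\mathcal O(U)$. In degrees $i\ge n$, both complexes are exact by Step 1 and (5). ∎

Let $p:H_n\times H_l\to H_n$ be the projection. By (P4), we have $Rp_*(P_l^*\otimes(K_l\odot P_l))\simeq K_l$. Therefore
$$K_l\simeq Rp_*(P_l^*\otimes\mathcal N')\tag{6}$$
as complexes of $l$-modules. The action on the right comes from the displayed factor $P_l^*$.

## 4. A resolution of the Procesi bundle

**Lemma 4.1.** *As an $n$-module, $P_n$ is quasi-isomorphic to a filtered complex with pieces*
$$\operatorname{Ind}\big((K_j\otimes\mathrm{sgn})[j]\otimes A_{n-j}\big),\qquad 0\le j\le n.$$
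*The piece $j=0$ is a subcomplex, and it maps to $P_n$ by the natural map $\mathcal O\otimes A_n\to P_n$.*

*Proof.* The faces of the cube $[0,1]^n$ correspond to pairs $D\subseteq E\subseteq[n]$: the coordinates in $D$ equal $1$, and those outside $E$ equal $0$. Take the cellular chain complex with coefficient $\mathcal R_D$ on the face $(D,E)$, in cohomological degree $-|E\setminus D|$.

Filter by $|D|$. The part belonging to a given $D\ne[n]$ is $\mathcal R_D$ tensored with a positive tensor power of the acyclic complex $\mathbb C\to\mathbb C$. So the inclusion of $\mathcal R_{[n]}=P_n$ is a quasi-isomorphism. So is its left inverse, the augmentation to $P_n$.

Filtering instead by $|E|$ gives the stated pieces. ∎

For $\lambda\vdash l$, put $E_\lambda=P_l\odot V_\lambda$, a complex on $H_l$. By (P2),
$$P_l^*\odot V_{\lambda'}\simeq E_\lambda(-1).\tag{7}$$

**Lemma 4.2.** *The support of $E_\lambda$ is projective, of dimension at most $l-r(\lambda)$.*

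*Proof.* Invariant polynomials of positive degree kill $V_\lambda$, and hence kill the cohomology of $E_\lambda$. So every ideal $I$ in the support is supported at the origin. Fix such an $I$ and put $d=\dim R/(I,x)$.

By (P3), $E_\lambda$ is the $V_\lambda$-multiplicity complex of the Koszul complex of $y_1,\dots,y_l$ on $\bar P=P_l/(x_1,\dots,x_l)P_l$. The fibre of $\bar P$ at $I$ is a quotient of $(\mathbb C^d)^{\otimes l}$. By Nakayama's lemma, only irreducibles occurring in $(\mathbb C^d)^{\otimes l}$ occur in $\bar P$ near $I$.

So $V_\lambda$ occurs in $(\mathbb C^d)^{\otimes l}\otimes\Lambda^\bullet\mathbb C^l$. The Frobenius characteristic of this representation is a sum of products of $d$ complete and $d$ elementary symmetric functions. Pieri's rule gives $\lambda_{d+1}\le d$, that is, $d\ge r(\lambda)$.

It remains to show that the ideals with a given $d$ form a set of dimension at most $l-d$. Fix a nilpotent $l\times l$ matrix $X$ with $d$ Jordan blocks, and let $\mathfrak z$ be its centralizer algebra. Ideals on whose quotient $x$ has this Jordan type correspond to free $\mathfrak z^\times$-orbits of pairs $(Y,v)$, where $Y\in\mathfrak z$ is nilpotent and $v\in\mathbb C^l$ is cyclic.

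The semisimple quotient of $\mathfrak z$ is a product of matrix algebras whose sizes sum to $d$. So the nilpotent elements have codimension $d$ in $\mathfrak z$. The dimension in question is at most $(\dim\mathfrak z-d)+l-\dim\mathfrak z=l-d$. ∎

**Proposition 4.3.** *For every partition $\lambda$, we have $E_\lambda\in D^{\le-b(\lambda)}$.*

*Proof.* Let $\epsilon_j\ge0$ be the least integer such that $E_\kappa\in D^{\le\epsilon_j-b(\kappa)}$ for all $\kappa\vdash j$. Clearly $\epsilon_0=0$. Let $n\ge1$ and assume $\epsilon_j=0$ for $j<n$.

For $\kappa\vdash j\le n$, formulas (6) and (7) give, on $H_n$,
$$(K_j\otimes\mathrm{sgn})[j]\odot V_\kappa\simeq Rp_*\big(E_\kappa(-1)\otimes^L\mathcal N'\big)[j].$$
Here $\mathcal N'\in D^{\le0}$. By Lemma 4.2, $Rp_*$ raises the top degree by at most $j-r(\kappa)$. Hence
$$(K_j\otimes\mathrm{sgn})[j]\odot V_\kappa\in D^{\le\epsilon_j-b(\kappa)-r(\kappa)}.\tag{8}$$

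Let $\lambda\vdash n$. By Lemma 4.1, formula (2) and Pieri's rule, $E_\lambda$ is filtered by the complexes (8) for which $\lambda/\kappa$ is a horizontal strip.

Such a strip has at most one cell in each column. If it contains a cell $(i,c)$ with $i>c$, then $(c,c)\in\kappa$. Therefore
$$b(\lambda)\le b(\kappa)+r(\kappa).$$
So all pieces with $j<n$ lie in $D^{\le-b(\lambda)}$.

The remaining piece has $\kappa=\lambda$ and $r(\kappa)\ge1$, so it lies in $D^{\le\epsilon_n-1-b(\lambda)}$. Thus $\epsilon_n\le\max(0,\epsilon_n-1)$, which forces $\epsilon_n=0$. ∎

Say that a complex is *built from* a list of objects if it is obtained from direct sums of them by finitely many extensions in the derived category.

**Theorem 4.4.** *The cone of $\mathcal O\otimes A_n\to P_n$ is built from objects $\mathbb S_\lambda\mathcal I[s]$ with $1\le|\lambda|\le n$ and $s\ge u(\lambda)$.*

*Proof.* By Lemma 4.1, it suffices to treat $K_l[l]$ for $1\le l\le n$, as a complex of $\mathcal O$-modules. By (6),
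$$K_l\simeq\mathcal I^{\otimes l}\odot\Omega,\qquad \Omega=R\Gamma(H_l,P_l^*\otimes P_l^*).$$
Here $\Omega$ is a complex of graded $l$-modules through its second factor, and its cohomology is finitely generated. It therefore has a finite minimal graded projective model. The term of degree $i$ in this model is
$$\bigoplus_{\lambda\vdash l}T^i_\lambda\otimes V_\lambda\otimes A_l,\qquad T^i_\lambda=H^i(\Omega\odot V_\lambda)=H^i\big(H_l,P_l^*\otimes E_{\lambda'}(-1)\big).$$

By Proposition 4.3 and Lemma 4.2, $T^i_\lambda=0$ for
$$i>-b(\lambda')+l-r(\lambda)=b(\lambda).$$
Finally, $\mathcal I^{\otimes l}\odot(V_\lambda\otimes A_l)\simeq\mathbb S_\lambda\mathcal I$. So $K_l[l]$ is represented by a finite complex of sums of the $\mathbb S_\lambda\mathcal I$, in which $\mathbb S_\lambda\mathcal I$ occurs only in degrees $\le b(\lambda)-l=-u(\lambda)$. ∎

## 5. Proofs of Theorems C and A

### Proof of Theorem C

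A linear splitting $J'=J\oplus W$ gives $\mathcal I|_G\cong(J\otimes\mathcal O)\oplus\mathcal U$. Hence $\mathbb S_\lambda\mathcal I|_G$ is a direct sum of bundles $\mathbb S_\kappa\mathcal U$ with $\kappa\subseteq\lambda$, and these satisfy $u(\kappa)\le u(\lambda)$. The sheaves in Theorem 4.4 are flat, so pulling back gives:

> $(*)$ The cone of $\mathcal O_G\otimes A_n\to P$ is built from objects $\mathbb S_\kappa\mathcal U[s]$, where $\kappa$ is a partition and $s\ge\max(u(\kappa),1)$.

*Vanishing above $d(\nu)$.* By $(*)$, it suffices to prove, for every partition $\kappa$ including $\emptyset$, that
$$H^i(G,\mathbb S_\kappa\mathcal U\otimes\mathbb S_\nu\mathcal U)=0\quad\text{for }i>u(\kappa)+d(\nu).\tag{9}$$

Suppose a summand $\mathbb S_\theta\mathcal U$ has cohomology in degree $pe$, as in (B1). Let $g=\#\{a:\nu_a-a\ge e\}$. If $p\le g$, then $pe\le d(\nu)$.

Otherwise put $c=p-g$. The vector $\theta-\nu$ is a weight of $\mathbb S_\kappa\mathbb C^k$, so any $c$ of its coordinates sum to at most $\kappa_1+\dots+\kappa_c$. Thus
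$$\begin{aligned}c(p+e)\le\sum_{a=g+1}^p\theta_a&\le\sum_{a=g+1}^p\nu_a+\sum_{a=1}^c\kappa_a\\&=\sum_{a=g+1}^p(\nu_a-a)+\sum_{a=1}^c(\kappa_a-a+1)+cp\\&\le\big(d(\nu)-ge\big)+u(\kappa)+cp.\end{aligned}$$
Hence $pe\le d(\nu)+u(\kappa)$, which proves (9).

*Vanishing below $d(\nu)$.* Ignoring group actions, $\omega_G\cong(\det\mathcal U)^m$, and (P2) gives $P^*\cong P\otimes\det\mathcal U$. So the Serre dual of $P\otimes\mathbb S_\nu\mathcal U$ is $P\otimes\mathbb S_{\nu^*}\mathcal U$, where $\nu^*_a=m+1-\nu_{k+1-a}$.

With $a'=k+1-a$, we have $\nu^*_a-a=e-(\nu_{a'}-a')$. Therefore $d(\nu^*)=ke-d(\nu)$. Since $\dim G=ke$, vanishing above $d(\nu^*)$ for $\nu^*$ gives vanishing below $d(\nu)$ for $\nu$.

*Surjectivity.* Suppose $H^s(G,\mathbb S_\kappa\mathcal U)\ne0$ with $s\ge1$. By (B1), $s=pe$ with $p\ge1$ and $\kappa_p\ge p+e$. Then $u(\kappa)\ge p(e+1)>s$. So the cone in $(*)$ has no hypercohomology in degree $0$. ∎

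### Proof of Theorem A

From now on $J=I_\mu$, and $W$ is spanned by the monomials $w_1,\dots,w_m$ of the chosen corners. Their weights $z_i^{-1}$ are distinct. So the fixed points of $(\mathbb C^*)^2$ on $G$ are the coordinate subspaces $W_S$, which map to the ideals $I_{\mu^S}$.

For an equivariant bundle $\mathcal E$, the localization formula reads
$$\chi(G,\mathcal E)=\sum_{|S|=k}\frac{\operatorname{ch}\mathcal E|_{W_S}}{\prod_{i\in S,\,j\notin S}(1-z_j/z_i)},\tag{10}$$
where representations of $\mathfrak S_n$ are recorded by their Frobenius characteristics.

Put $\kappa=\lambda^c$ and $\mathcal E=P\otimes\mathbb S_\kappa\mathcal U\otimes\det\mathcal Q^*$. Since $s_\kappa[z_S^{-1}]\prod_{i\in S}z_i^e=s_\lambda[z_S]$, formula (10) gives
$$\chi(G,\mathcal E)=(-1)^{|\kappa|}\,\mathrm I_{\mu,\lambda,k}.$$

As a bundle, $\mathcal E\cong P\otimes\mathbb S_{\kappa+(1^k)}\mathcal U$. Since $\kappa_1\le e$, we have $d(\kappa+(1^k))=u(\kappa)$. Theorem C now yields
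$$(-1)^{b(\kappa)}\,\mathrm I_{\mu,\lambda,k}=\operatorname{Frob}H^{u(\kappa)}\big(G,P\otimes\mathbb S_\kappa\mathcal U\otimes\det\mathcal Q^*\big).\qquad∎$$

## 6. Proof of Theorem B

Fix $S$ and $\lambda$, and put
$$F_a=\langle w_{i_a},\dots,w_{i_k},w_{j_1},\dots,w_{j_{\lambda_a}}\rangle,$$
$$Y_\lambda=\{U\in G:\dim(U\cap F_a)\ge k+1-a\text{ for all }a\}.$$
This is a Schubert variety. Its dense cell $Y_\lambda^\circ$ consists of the spans of the vectors
$$v_a=w_{i_a}+\sum_{s\le\lambda_a}c_{as}w_{j_s},\qquad a=1,\dots,k.\tag{11}$$
Schubert varieties have rational singularities [BK, Chapter 3].

**Lemma 6.1.** *$H^i(Y_\lambda,P^*)=0$ for $i>0$.*

*Proof.* Since $P^*\cong P\otimes\det\mathcal U$, Theorem C gives $H^i(G,P^*\otimes\mathbb S_\kappa\mathcal U)=0$ for every partition $\kappa$ and every $i>u(\kappa)$. So it suffices to build $\mathcal O_{Y_\lambda}$ from objects $\mathbb S_\kappa\mathcal U[s]$ with $s\ge u(\kappa)$.

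We use the Kempf–Laksov resolution [KL]. In the flag bundle of (B2), let $Z_a$ be the locus where $\mathcal U_c\subseteq F_c$ for all $c\ge a$. Each $Z_a$ is a tower of projective bundles. Inside $Z_{a+1}$, it is the zero scheme of $L_a\to W/F_a$, and it has the expected codimension.

The successive Koszul resolutions build $\mathcal O_{Z_1}$ from the objects
$$L_1^{\gamma_1}\cdots L_k^{\gamma_k}[\gamma_1+\dots+\gamma_k],\qquad\gamma_a\ge0.$$
The map $Z_1\to Y_\lambda$ is birational, so $R\pi_*\mathcal O_{Z_1}=\mathcal O_{Y_\lambda}$.

By (B2), each nonzero direct image of one of these objects is $\mathbb S_\kappa\mathcal U[\sum\gamma_a-\ell]$. Here $\kappa$ is a partition, because $\min_a(\gamma_a-a)\ge-k$.

If $a<c$ and $\gamma_a-a<\gamma_c-c$, then $a>c-\gamma_c$. Hence $\ell\le\sum_c\min(\gamma_c,c-1)$, and
$$\sum_c\gamma_c-\ell\ \ge\ \sum_c(\gamma_c-c+1)_+=\sum_c(\kappa_c-c+1)_+=u(\kappa).\qquad∎$$

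The bundle $P$ is a quotient of $\mathcal O_G\otimes\bar A$, where $\bar A$ is the finite-dimensional quotient of $A_n$ by the invariants of positive degree. Identify $\bar A^*$ with the space of diagonal harmonic polynomials. Then $P^*$ is a subbundle of $\mathcal O_G\otimes\bar A^*$. Write $M_U\subseteq\bar A^*$ for its fibre at $U$. By (P1), $M_{W_{S'}}=M_{\mu^{S'}}$.

**Lemma 6.2.** *$H^0(Y_\lambda,P^*)=\bigcap_{S'\in S(\lambda)}M_{\mu^{S'}}$.*

*Proof.* Regular functions on $Y_\lambda$ are constant, so the left side is $\bigcap_{U\in Y_\lambda}M_U$. Every $W_{S'}$ with $S'\in S(\lambda)$ is a limit of subspaces (11). This gives one inclusion.

For the other, we first show that if $g\in M_U\cap M_{U'}$ for two distinct points of a line $\Lambda\subset G$, then $g\in M_{U''}$ for every $U''\in\Lambda$.

A line is itself a Grassmannian of the kind in Theorem C, with $k=1$ and $m=2$. So $\bar A\to H^0(\Lambda,P)$ is surjective, and $g$ is a functional on $H^0(\Lambda,P)$. Let $\sigma,\sigma'$ be linear forms on $\Lambda$ vanishing at $U,U'$. Then $g$ kills both $\sigma H^0(\Lambda,P(-1))$ and $\sigma'H^0(\Lambda,P(-1))$. The linear form vanishing at $U''$ is a combination of $\sigma$ and $\sigma'$. So $g$ kills all sections vanishing at $U''$, which means $g\in M_{U''}$.

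Now let $g$ lie in the right side of the lemma. Call a decomposable $k$-vector *good* if it is zero or represents some $U$ with $g\in M_U$. By the statement about lines, if $\omega$ is decomposable and $\omega\wedge v$ and $\omega\wedge v'$ are good, then so is $\omega\wedge(v+v')$.

Expand $v_1\wedge\dots\wedge v_k$ multilinearly, using (11). Every term is a multiple of a coordinate $k$-vector indexed by some $S'\in S(\lambda)$, so it is good. Summing one factor at a time shows that $v_1\wedge\dots\wedge v_k$ is good. Thus $g\in M_U$ on $Y^\circ_\lambda$, and hence on its closure. ∎

Let $\bar\chi$ denote the equivariant Euler characteristic with all torus weights inverted. The torus weights on $\bar A^*$ are opposite to the polynomial bidegrees, so the two lemmas give
$$\operatorname{Frob}\bigcap_{S'\in S(\lambda)}M_{\mu^{S'}}=\bar\chi(Y_\lambda,P^*).\tag{12}$$
For $Y_\lambda=G$, formulas (10) and (12) prove (1).

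It remains to compute (12) in general, which is Demazure's argument. Let the diagonal torus of $GL(W)$ act on $w_i$ with weight $\zeta_i^{-1}$. We claim that for every $GL(W)$-equivariant bundle $\mathcal F$,
$$\bar\chi(Y_\lambda,\mathcal F)=\pi_{\lambda,S}\big(\operatorname{ch}\mathcal F^*|_{W_S}\big).\tag{13}$$

This is clear for $\lambda=\emptyset$. Suppose $\lambda$ is obtained from $\lambda^-$ by adding the cell $(a,s)$, and put $i=i_a$, $j=j_s$. Let $L$ be the group generated by the torus and $GL\langle w_i,w_j\rangle$. Let $B\subset L$ be the stabilizer of $\mathbb Cw_i$.

Each subspace $F_c$ for $\lambda^-$ that contains $w_j$ also contains $w_i$. So $B$ preserves $Y_{\lambda^-}$. The transformations $w_i\mapsto w_i+c_{as}w_j$ identify $\mathbb C\times Y^\circ_{\lambda^-}$ with $Y_\lambda^\circ$. Hence $L\times_BY_{\lambda^-}\to Y_\lambda$ is proper and birational.

Both varieties have rational singularities, so the Euler characteristic can be computed on $L\times_BY_{\lambda^-}$. Localization on $L/B=\mathbb P^1$ gives
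$$\bar\chi(Y_\lambda,\mathcal F)=\pi_{ij}\,\bar\chi(Y_{\lambda^-},\mathcal F),$$
which proves (13).

Finally, $\mathcal H_{S'}(z)=\widetilde H_{\mu^{S'}}$ for every $S'$. A class in the localized $(\mathbb C^*)^2$-equivariant $K$-theory of $G$ is determined by its restrictions to the fixed points. Therefore
$$[P]=\sum_{\tau\subseteq(e^k)}\mathrm I_{\mu,\tau,k}\,[\mathcal F_\tau^*],\qquad\mathcal F_\tau=\mathbb S_{(\tau^c)'}\mathcal Q\otimes\det\mathcal Q^*.$$
Dualize, apply (13) to each $\mathcal F_\tau$, and set $\zeta=z$. This gives
$$\bar\chi(Y_\lambda,P^*)=(\pi_{\lambda,S}\mathcal H_S)\big|_{\zeta=z}.$$
Together with (12), this proves Theorem B. ∎
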